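\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\M}{\overline{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\TT}{\mathcal{T}}

\begin{document}

\centerline{\bf BOUNDARY CURVES IN THE QUANTUM COHOMOLOGY}
\smallskip
\centerline{\bf OF $\M_{0,S}$: A SHORT PROOF}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{ABSTRACT.} Manin and Smirnov determined the genus zero Gromov--Witten
correspondences of $\M_{0,S}$ in the classes of boundary curves. We derive
their theorem from one vanishing lemma, which follows by inclusion--exclusion
from the pullback formula for cotangent line classes.

\bigskip

\centerline{\bf 0. Introduction: Boundary Curves and Cotangent Lines}

\medskip

{\bf 0.1. A summary.} The spaces of stable pointed rational curves act on the
motive of any smooth projective variety through Gromov--Witten
correspondences. In particular, they act on the motive of each $\M_{0,S}$.
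Manin and Smirnov began the study of this action in [MaS].

\smallskip

Their main result, [MaS], Theorem 4.6, concerns the class $\beta$ of a
boundary curve. Such a curve is a fiber of a boundary stratum
$E=B\times \mathbf{P}^1$ over $B$. The theorem says that the stack of stable
maps of class $\beta$ does not change when the target $\M_{0,S}$ is replaced
by $E$, and that the correspondence of $\M_{0,S}$ is the direct image of that
of $E$. It also gives a formula for the latter.

\medskip

{\bf 0.2. Results of this note.} We give a short proof of the whole
statement, which appears below as Theorem 4.3.

\smallskip

The stratum $E$ is a transversal intersection of boundary divisors $D_A$.
Lemma 3.2 shows that the bundles $f^*\OO(D_A)$ have no cohomology for any
genus zero stable map $f$ of class $\beta$. Since $H^0=0$, the equations of
$E$ vanish on every family of such maps, even over a non--reduced base. This
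identifies the two stacks. Since $H^1=0$, there are no obstructions. The
correspondence can therefore be read off from a dense open set.

\medskip

{\bf 0.3. Earlier work.} The only previous proof known to us is that of [MaS].
It computes the intersection numbers of $\beta$ with all boundary divisors,
and deduces from the ampleness of the log canonical class that $\beta$ is
indecomposable. It then classifies curves of class $\beta$ through
degenerations of dual graphs, identifies a component of the Hilbert scheme,
and reduces families of stable maps to families of embedded curves. The final
formula comes from Behrend's product theorem and the Fulton--MacPherson
space. None of these steps is needed here, and no result of [MaS] is assumed.
We do keep two of its ideas: the use of the normal bundle of $E$ to control
obstructions, and the birational model $\M_{0,\Sigma\sqcup P}$ of the space
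of degree one maps to a line.

\smallskip

Our tools have precedents. Semiample and nef divisors are used to confine
effective cycles to boundary strata in [CheCo], [Bl] and [Cho2]. Closest to
Lemma 3.2 is [Cho1], sec.~6, where cotangent line classes and their pullbacks
serve to prove that boundary curves are extremal. These papers deal with
cycles rather than with families of maps. That a negative bundle has no
sections along a stable map is the familiar concavity argument of local
Gromov--Witten theory, cf.~[LiLY].

\bigskip

\centerline{\bf 1. Stable maps and stable curves}

\medskip

This section fixes notation and states the standard facts that we use.

\medskip

{\bf 1.1. Correspondences.} We work over a field of characteristic zero. Chow
groups have rational coefficients. Curve classes are taken modulo numerical
equivalence, which on products of spaces $\M_{0,R}$ agrees with rational
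equivalence ([Ke]). The stacks of stable maps are of finite type, so it
suffices to consider families over noetherian bases.

\smallskip

Fix a finite set $\Sigma$ with $|\Sigma|\ge 3$. For a smooth projective $V$
and a curve class $\gamma$, let $\M_{0,\Sigma}(V,\gamma)$ be the proper stack
of $\Sigma$--pointed genus zero stable maps of class $\gamma$ ([BehMa]), and
let $J_{0,\Sigma}(V,\gamma)$ be its virtual class ([Beh]). Evaluation at the
marked points and stabilization of the source define
$$
I_{0,\Sigma}(V,\gamma):=(ev,st)_*J_{0,\Sigma}(V,\gamma)
\in A_*(V^{\Sigma}\times\M_{0,\Sigma}).
$$

\medskip

{\bf 1.2. The unobstructed case.} Suppose that $H^1(X,f^*\TT_V)=0$ for each
geometric point $f:X\to V$ of $\M_{0,\Sigma}(V,\gamma)$. Then this stack is
smooth over the stack of prestable curves, and $J_{0,\Sigma}(V,\gamma)$ is its
ordinary fundamental class ([BehF], Proposition 7.3, applied to the
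obstruction theory of [Beh]). In particular, the stack is smooth, and maps
with smooth source are dense in it.

\medskip

{\bf 1.3. Divisors on $\M_{0,R}$.} For $|R|\ge 3$, the variety $\M_{0,R}$ is
smooth, irreducible and projective. A subset $U\subset R$ with
$|U|,|R\setminus U|\ge 2$ defines the divisor $D_U$ of curves on which a node
separates $U$ from the other labels. These divisors are smooth and cross
normally. Gluing identifies each non--empty intersection of them with a
product of smaller moduli spaces ([Kn], [Ke]).

\smallskip

We write $\phi_Q$ for the morphism that forgets the labels in $Q$ and
stabilizes (in [MaS] it is called $\psi_Q$). We write $\psi_a$ for the class
of the cotangent line at the point labeled $a$. For one forgotten label
$s\ne a$,
$$
\phi_s^*\psi_a=\psi_a-D_{\{a,s\}},\qquad
\phi_s^*D_U=D_U+D_{U\cup\{s\}};
\eqno(1.1)
$$
see e.g.\ [AC], Lemma 3.1.

\smallskip

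Two well known properties of $\psi_a$ (cf.~[Ka]) follow at once. First,
{\it $\psi_a$ has degree one on $\M_{0,4}$}, where it equals $D_{\{a,s\}}$.
Second, {\it $\psi_a$ is nef}. Indeed, the divisors $D_{\{a,s\}}$ for different
$s$ are disjoint, so a given irreducible curve is not contained in one of
them. Now apply $\psi_a=\phi_s^*\psi_a+D_{\{a,s\}}$ and induct from the point
$\M_{0,3}$. (A similar induction appears in [Cho1], sec.~4.)

\bigskip

\centerline{\bf 2. Target space $B\times\M_{0,4}$}

\medskip

{\bf 2.1. Notation.} Let $|P|=3$ and $C:=\M_{0,P\sqcup\{\bullet\}}$. This is a
projective line with three boundary points $D_{\{p,\bullet\}}$, labeled by
$p\in P$. Any other point $c\in C$ represents this same $P$--pointed line,
with $\bullet$ placed at $c$. Define
$$
\overline{ev}:\ \M_{0,\Sigma\sqcup P}\to C^{\Sigma}
$$
as follows: its $j$--th component forgets $\Sigma\setminus\{j\}$ and renames
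$j$ as $\bullet$. This is the map (2.5) of [MaS]. Put
$$
\alpha:=(\overline{ev},\phi_P)_*[\M_{0,\Sigma\sqcup P}]
\in A_{|\Sigma|}(C^{\Sigma}\times\M_{0,\Sigma}).
$$

Let $B$ be a smooth, geometrically irreducible projective variety, and
$\Delta_{\Sigma}(B)\subset B^{\Sigma}$ its small diagonal. Let $E:=B\times C$,
and let $\beta_E$ be the class of a fiber of $E\to B$. We identify $E^{\Sigma}$
with $B^{\Sigma}\times C^{\Sigma}$. The diagonal of $\M_{0,\Sigma}$ gives an
embedding
$$
\widetilde{\Delta}:\ E^{\Sigma}\times\M_{0,\Sigma}\to
(B^{\Sigma}\times\M_{0,\Sigma})\times(C^{\Sigma}\times\M_{0,\Sigma}).
$$

\medskip

{\bf 2.2. Proposition.} {\it (i) For each geometric point $u:X\to E$ of
$\M_{0,\Sigma}(E,\beta_E)$ we have $H^1(X,u^*\TT_E)=0$.

\smallskip

(ii) The correspondence of $E$ is
$$
I_{0,\Sigma}(E,\beta_E)=[\Delta_{\Sigma}(B)]\otimes\alpha
=\widetilde{\Delta}^!\bigl([\Delta_{\Sigma}(B)\times\M_{0,\Sigma}]\otimes\alpha\bigr).
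\eqno(2.1)
$$
}

{\bf Proof.} (i) Write $u=(u_B,u_C)$. The map $u_B$ has class zero, so it is
constant. Hence $u^*\TT_E\cong\OO_X^{\dim B}\oplus u_C^*\TT_C$ is a quotient of
a trivial bundle. Since $X$ is a curve with $H^1(X,\OO_X)=0$, the claim
follows.

\smallskip

(ii) By (i) and 1.2, we must push forward the ordinary fundamental class, and
maps with smooth source are dense. In a family of such maps over $T$, the
degree one map $u_C$ identifies the source with $T\times C$. The map $u_B$ is
constant on the fibers of $pr_T$, so it factors through $T$, because
$pr_{T*}\OO_{T\times C}=\OO_T$. Thus these maps are parametrized by a point
$y\in B$ and distinct points $c_j\in C$, $j\in\Sigma$.

\smallskip

Require in addition that the $c_j$ avoid the three boundary points. We obtain
a dense open substack $B\times M_{0,\Sigma\sqcup P}$, on which $(ev,st)$ is
the locally closed embedding
$$
(y,(c_j))\ \mapsto\ \bigl((y,c_j)_{j\in\Sigma},\ [C;(c_j)]\bigr).
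$$
Therefore $I_{0,\Sigma}(E,\beta_E)$ is the class of the closure of its image.
By 2.1, the same embedding is the restriction of the morphism
$\Delta_{\Sigma}\times(\overline{ev},\phi_P)$, defined on the complete variety
$B\times\M_{0,\Sigma\sqcup P}$. This gives the first equality.

\smallskip

Let $q$ be the projection of the target of $\widetilde{\Delta}$ that drops the
first copy of $\M_{0,\Sigma}$. The last term of (2.1) is
$\widetilde{\Delta}^!q^*([\Delta_{\Sigma}(B)]\otimes\alpha)$. Since
$q\circ\widetilde{\Delta}=id$, the second equality follows from the
functoriality of pullback for smooth varieties.

\bigskip

\centerline{\bf 3. Boundary divisors along boundary curve classes}

\medskip

{\bf 3.1. The stratum of a partition.} From now on $W:=\M_{0,S}$, $|S|\ge 4$.
Let $\Pi$ be a partition of $S$ into four non--empty blocks. We regard $\Pi$ as
the set of its blocks, single out one of them, and write
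$\Pi=P\sqcup\{\bullet\}$. Let $N\subset\Pi$ consist of the blocks with at least
two elements. By 1.3, the scheme--theoretic intersection
$$
E=\M_{\Pi}:=\bigcap_{A\in N}D_A
$$
is smooth, has normal bundle $\bigoplus_{A\in N}\OO(D_A)|_E$, and splits as
$$
E=B\times C,\qquad B:=\prod_{A\in N}\M_{0,A\sqcup\{*\}},\qquad
C:=\M_{0,P\sqcup\{\bullet\}}.
$$
A point of $E$ is a four--pointed curve to which, for each $A\in N$, a curve
$Y_A$ carrying the labels of $A$ is attached at the point labeled $A$. If $N$ is
empty, then $E=W$.

\smallskip

Let $b:E\to W$ be the embedding, and put $\beta=\beta(\Pi):=b_*\beta_E$. Every
boundary curve has such a class: its dual tree has exactly one four--valent
vertex, and the branches at this vertex define $\Pi$.

\smallskip

The embedding $b$ has a left inverse $r:W\to E$ made of forgetful morphisms.
To map $W$ to $C$, keep one label from each block. To map $W$ to
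$\M_{0,A\sqcup\{*\}}$, keep $A$ and one label outside $A$, renamed $*$. On $E$
these morphisms are the projections to the factors, so $r\circ b=id_E$.

\medskip

{\bf 3.2. Lemma.} {\it Let $f:X\to W$ be a geometric point of
$\M_{0,\Sigma}(W,\beta)$, and let $A\in N$. Then
$$
H^0(X,f^*\OO(D_A))=H^1(X,f^*\OO(D_A))=0.
$$
}

{\bf Proof.} Write $A=\{a\}\sqcup A'$. For $Q\subseteq A'$ consider the nef
class $L_Q:=\phi_Q^*\psi_a$ on $W$. Iterating (1.1), we get
$$
L_Q=\psi_a-\sum_{\emptyset\ne U\subseteq Q}D_{U\cup\{a\}}.
$$
Since $A'\ne\emptyset$, inclusion--exclusion gives
$$
D_A=-L_{A'}-\sum_{Q\subsetneq A'}(-1)^{|A'\setminus Q|}L_Q.
\eqno(3.1)
$$

Represent $\beta$ by a fiber $\{y\}\times C$ for which $Y_A$ is smooth. Along
this fiber the four--pointed curve varies and $Y_A$ stays fixed. If $Q\ne A'$,
then $Y_A$ remains stable when $Q$ is forgotten, so the cotangent line at $a$
is constant. If $Q=A'$, then $Y_A$ is contracted and $a$ becomes one of the four
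marked points of the varying curve, so we get a cotangent line class of
$\M_{0,4}$. Thus
$$
(L_Q,\beta)=0\ \text{ for } Q\subsetneq A',\qquad (L_{A'},\beta)=1.
\eqno(3.2)
$$

A nef class of total degree zero on $X$ has degree zero on every component.
Hence, by (3.1) and (3.2), $f^*D_A$ and $-f^*L_{A'}$ have the same degree on
each component of $X$. These degrees are $\le 0$, and their sum is $-1$.

\smallskip

A section of $f^*\OO(D_A)$ vanishes on a component of negative degree. It also
vanishes on any component of degree zero on which it has a zero. As $X$ is
connected and reduced, the section is zero. So $H^0=0$. By Riemann--Roch the
Euler characteristic is $-1+1=0$, so $H^1=0$ as well.

\bigskip

\centerline{\bf 4. The correspondences of boundary curve classes}

\medskip

Composition with the closed embedding $b$ preserves stability and leaves the
pointed source curve unchanged. It therefore defines a morphism
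$$
\widetilde{b}:\ \M_{0,\Sigma}(E,\beta_E)\to\M_{0,\Sigma}(W,\beta)
$$
which is fully faithful on $T$--points for every $T$, and satisfies
$$
(ev,st)\circ\widetilde{b}=(b^{\Sigma}\times id)\circ(ev,st).
\eqno(4.1)
$$

\medskip

{\bf 4.1. Step I: the stacks.} Consider a $T$--point of
$\M_{0,\Sigma}(W,\beta)$, with curve $h:\mathcal{X}\to T$ and map
$f:\mathcal{X}\to W$. Let $A\in N$. By Lemma 3.2, the line bundle
$f^*\OO(D_A)$ has no non--zero sections on any geometric fiber of $h$. Since
$h$ is flat and projective, cohomology and base change ([Ha], III.12.11(a))
and Nakayama's lemma give
$$
h_*f^*\OO(D_A)=0.
$$
In particular, the section of $\OO(D_A)$ that defines $D_A$ pulls back to zero
on $\mathcal{X}$. These sections cut out the scheme $E$, so $f=b\circ u$ for a
morphism $u:\mathcal{X}\to E$.

\smallskip

The map $u$ is stable, since it contracts the same components as $f$. As
$u=r\circ f$, its class is $r_*b_*\beta_E=\beta_E$. Hence $\widetilde{b}$ is
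essentially surjective, and so it is an isomorphism.

\medskip

{\bf 4.2. Step II: the virtual classes.} At a geometric point $f=b\circ u$, the
normal bundle sequence of $E$ pulls back to an exact sequence
$$
0\to u^*\TT_E\to f^*\TT_W\to\bigoplus_{A\in N}f^*\OO(D_A)\to 0.
\eqno(4.2)
$$
The outer terms have no $H^1$, by Proposition 2.2(i) and Lemma 3.2. Hence
neither has the middle one. By 1.2, both virtual classes are ordinary
fundamental classes, and Step I gives
$$
J_{0,\Sigma}(W,\beta)=\widetilde{b}_*J_{0,\Sigma}(E,\beta_E).
$$

Push this equality forward by $(ev,st)$, and use (4.1) and Proposition 2.2(ii).
This completes the proof of the following statement.

\medskip

{\bf 4.3. Theorem} ([MaS], Theorem 4.6). {\it Let $|S|\ge 4$, $|\Sigma|\ge 3$,
and let $\Pi$ be a partition of $S$ into four non--empty blocks. Composition
with $b:\M_{\Pi}\to\M_{0,S}$ is an isomorphism of stacks
$$
\widetilde{b}:\ \M_{0,\Sigma}(\M_{\Pi},\beta_E)
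\xrightarrow{\ \sim\ }\M_{0,\Sigma}(\M_{0,S},\beta(\Pi)),
$$
which commutes with evaluation and stabilization as in (4.1). Moreover,
$$
I_{0,\Sigma}(\M_{0,S},\beta(\Pi))
=(b^{\Sigma}\times id)_*\,I_{0,\Sigma}(\M_{\Pi},\beta_E),
\eqno(4.3)
$$
where
$$
I_{0,\Sigma}(\M_{\Pi},\beta_E)=\widetilde{\Delta}^!
\bigl([\Delta_{\Sigma}(B)\times\M_{0,\Sigma}]\otimes
(\overline{ev},\phi_P)_*[\M_{0,\Sigma\sqcup P}]\bigr).
\eqno(4.4)
$$
}

\bigskip

\centerline{\bf 5. An example and remarks}

\medskip

{\bf 5.1. Example: $\M_{0,5}$.} Here $N$ consists of one block $A=\{a,s\}$. The
class $\psi_a$ presents $W$ as the plane blown up at four points ([Ka]), and
$E=D_A$ is one of the exceptional curves. The class $L_{\emptyset}$ is that of
a line, and $L_{\{s\}}$ is that of the strict transform of a line through the
corresponding point. Identity (3.1) says that $D_A$ is their difference.

\medskip

{\bf 5.2. The anticanonical degree.} Taking degrees in (4.2), we get
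$(-K_W,\beta)=2-|N|$. This is Proposition 3.4 of [MaS], obtained there by a
computation in four cases.

\medskip

{\bf 5.3. Higher genus and multiple classes.} Let $X$ have genus $g$, and let
$f$ have class $d\beta$ with $d\ge 1$. In the proof of Lemma 3.2, the degrees
of $f^*D_A$ on the components are still $\le 0$, and now their sum is $-d$. So
$H^0$ still vanishes, and this is the only part of the lemma used in Step I.
Consequently,
$$
\M_{g,\Sigma}(\M_{\Pi},d\beta_E)\cong\M_{g,\Sigma}(\M_{0,S},d\beta(\Pi))
$$
for all $g\ge 0$, $d\ge 1$ and all finite sets $\Sigma$. On the other hand,
$H^1(X,f^*\OO(D_A))$ has dimension $d+g-1$, so Step II is special to $g=0$,
$d=1$.

\bigskip

\centerline{\bf References}

\medskip

[AC] E.~Arbarello, M.~Cornalba. {\it Calculating cohomology groups of moduli
spaces of curves via algebraic geometry.} Publ. Math. IH\'ES, 88 (1998),
97--127.

\smallskip

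[Beh] K.~Behrend. {\it Gromov--Witten invariants in algebraic geometry.}
Inv. Math., 127 (1997), 601--617.

\smallskip

[BehF] K.~Behrend, B.~Fantechi. {\it The intrinsic normal cone.} Inv. Math.,
128 (1997), 45--88.

\smallskip

[BehMa] K.~Behrend, Yu.~Manin. {\it Stacks of stable maps and Gromov--Witten
invariants.} Duke Math. J., 85 (1996), 1--60.

\smallskip

[Bl] V.~Blankers. {\it Extremality of rational tails boundary strata in
$\overline{\mathcal{M}}_{g,n}$.} arXiv:2002.12403

\smallskip

[CheCo] D.~Chen, I.~Coskun. {\it Extremal higher codimension cycles on moduli
spaces of curves.} arXiv:1407.3450

\smallskip

[Cho1] D.~Choi. {\it Extremal effective curves and non--semiample line bundles
on $\M_{g,n}$.} arXiv:2511.02019

\smallskip

[Cho2] D.~Choi. {\it Extremal effective cycles and nef line bundles on
$\M_{g,n}$.} arXiv:2606.25576

\smallskip

[Ha] R.~Hartshorne. {\it Algebraic geometry.} Graduate Texts in Math., 52,
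Springer, 1977.

\smallskip

[Ka] M.~Kapranov. {\it Veronese curves and Grothendieck--Knudsen moduli space
$\M_{0,n}$.} J. Algebraic Geom., 2 (1993), 239--262.

\smallskip

[Ke] S.~Keel. {\it Intersection theory of moduli space of stable $n$--pointed
curves of genus zero.} Trans. AMS, 330 (1992), 545--574.

\smallskip

[Kn] F.~Knudsen. {\it The projectivity of the moduli space of stable curves,
II: the stacks $M_{g,n}$.} Math. Scand., 52 (1983), 161--199.

\smallskip

[LiLY] B.~Lian, K.~Liu, S.--T.~Yau. {\it Mirror principle I.} Asian J. Math.,
1 (1997), 729--763.

\smallskip

[MaS] Yu.~Manin, M.~Smirnov. {\it Towards motivic quantum cohomology of
$\M_{0,S}$.} Proc. Edinburgh Math. Soc., 57 (2014), 201--230. We follow the
numbering of arXiv:1107.4915.

\end{document}
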